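\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\G}{\mathsf{G}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Kinetic Stable Delaunay Graphs from Sorted Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Delaunay edge is \emph{$\alpha$-stable} if its endpoints see the dual
Voronoi edge at an angle of at least $\alpha$. Agarwal, Gao, Guibas, Kaplan,
Koltun, Rubin and Sharir proved that the stable edges of $n$ algebraically
moving points in the plane can be maintained, up to a constant factor in
$\alpha$, with near-linear storage and a nearly quadratic number of events,
each handled in polylogarithmic time. We give a short, elementary proof that
uses no polygonal Voronoi diagrams, kinetic tournaments or
Davenport--Schinzel sequences. The points are kept sorted in $O(1/\alpha)$
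directions, and when two of them swap, only the edges at these two points are
recomputed.

The structure is local, uses $O(n/\alpha^2)$ storage, and processes
$O(n^2/\alpha)$ events. An event takes $O(\log n)$ time for fixed $\alpha$,
and $O(\alpha^{-1}\log^2 n)$ time in general. Running the same algorithm in
batches reduces the storage to $O(n)$, independently of $\alpha$, with
$O(n^2/\alpha^4)$ events of $O(\log n)$ time each. These results imply the
bounds of both original data structures.
\end{abstract}

\section{Introduction}

\paragraph{Delaunay triangulations of moving points.}
Let $P$ be a set of $n$ points in the plane whose coordinates are polynomials
in time of bounded degree, and no two of which ever coincide. A \emph{kinetic
data structure} (KDS)~\cite{BGH} maintains an attribute of $P$ by computing
from the trajectories the times, called \emph{events}, at which it has to be
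updated. The Delaunay triangulation is easy to maintain by flips, but its
changes are hard to count. A nearly cubic upper bound is given in~\cite{GMR},
and a nearly quadratic one, for motion along lines at unit speed,
in~\cite{Rubin}.

\paragraph{Stable Delaunay edges.}
Agarwal et al.~\cite{SDG} get around this difficulty by ignoring the edges
that are close to being flipped. For $p,q\in P$, let $\sigma(pq)$ be the angle
at which $p$ (equivalently, $q$) sees their common Voronoi edge, and put
$\sigma(pq)=0$ if there is no such edge. For $0<\alpha\le\pi$ and $c>1$, a
graph $\G$ on $P$ is a \emph{$(c\alpha,\alpha)$-stable Delaunay graph} (SDG)
if
\[
\sigma(pq)\ge c\alpha\ \Longrightarrow\ pq\in\G\ \Longrightarrow\
\sigma(pq)\ge\alpha .
\]
The smaller $c$ is, the stronger the requirement. The main result
of~\cite{SDG} is that an SDG can be maintained efficiently. It comes in two
forms (Theorems 3.6 and 4.8 there).
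\begin{itemize}
\item[(A)] For generic motion, a $(6\alpha,\alpha)$-SDG can be maintained with
$O(n)$ storage and $O(n\lambda_r(n)/\alpha^4)$ events, each taking $O(\log n)$
time. Here $\lambda_r(n)\ge n$ is a nearly linear Davenport--Schinzel bound.
\item[(B)] A $(10\alpha,\alpha)$-SDG can be maintained with
$O(\alpha^{-2}n\log n)$ storage, each point being stored in
$O(\alpha^{-2}\log^2n)$ places. There are $O(n^2/\alpha)$ swap events, each
taking $O(\alpha^{-1}\log^4n)$ time, and also tournament events, whose number
and total cost are $O(n^2/\alpha^2)$ up to polylogarithmic factors.
\end{itemize}

\paragraph{Earlier proofs.}
The proof of (A) maintains the Voronoi diagram under a polygonal norm, counts
its changes by extending an argument of Chew~\cite{Chew}, and transfers
stability between the two norms. The later and more detailed treatment
in~\cite{SDGjournal,Poly} follows the same route. The proof of (B) draws
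candidate edges from range trees, runs dynamic kinetic tournaments on them,
and shows by a delicate geometric analysis that suitable winners are stable.
We are not aware of other proofs.

\paragraph{Overview of the results.}
It is observed in~\cite{SDG} that a stable edge survives as long as the angles
at which the other points see it change little. We turn this observation into
the algorithm. If $P$ is kept sorted in $O(1/\alpha)$ directions, then
$\sigma(pq)$ is nearly constant until $p$ or $q$ \emph{itself} takes part in a
swap. So the edges need no certificates of their own, and counting events
amounts to counting swaps. What remains is a static task: to approximate one
Voronoi cell quickly. Both the observation and the solution of this task come
from the identity $1/x-1/y=(y-x)/xy$ for complex numbers.

After the preliminaries in Section~\ref{sec:prelim}, we carry out this plan in
Section~\ref{sec:main}. The outcome, Theorem~\ref{thm:main}, implies (B), and
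implies (A) for every fixed $\alpha$. The short Section~\ref{sec:linear}
recovers the dependence on $\alpha$ in (A) as well. We do not revisit the
structural properties of SDGs in~\cite[Section 5]{SDG}.

Several ingredients are borrowed. Sorted lists in fixed directions and extreme
points in narrow cones already appear in the proof of (B).
Lemma~\ref{lem:orders} adapts the technique of splitting and merging search
trees from the closest-pair KDS of Basch, Guibas and Hershberger~\cite{BGH}.
We phrase it in terms of Schnyder's three orders~\cite{Schnyder}; see
also~\cite{Rahmati} for the kinetic maintenance of neighbors in cones. The use
of inversion for Voronoi diagrams goes back to Brown~\cite{Brown}. Our
``sketches'' are an angular analogue of the kernels of~\cite{AHV}, and they
are refined in the manner of monotone matrix searching~\cite{SMAWK}.

\section{Preliminaries}\label{sec:prelim}

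As usual, algebraic operations of bounded degree take constant time. We use
two textbook tools. Balanced search trees support updates, splits and
concatenations in $O(\log n)$ worst-case time~\cite{Tarjan}. The intersection
of at most $n$ halfplanes containing a given point in their interiors can be
built on-line in $O(\log n)$ time per halfplane~\cite{Preparata}, and rays
from that point can be shot in it by binary search.

\paragraph{Voronoi edges as arcs of directions.}
Identify the plane with $\mathbb{C}$, and directions with angles. Fix
$p\in P$. For $q\in P\setminus\{p\}$, let $B_q$ be the bisector of $p$ and
$q$, and put
\[
h_q(\phi)=\re\frac{e^{i\phi}}{q-p}=\frac{\cos(\phi-\arg(q-p))}{|q-p|}.
\]
The ray from $p$ in direction $\phi$ meets $B_q$ if and only if
$h_q(\phi)>0$, and it does so at distance $1/(2h_q(\phi))$. We also use a
dummy point $\infty$, with $h_\infty=0$. The identity mentioned above reads
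\begin{equation}\label{eq:id}
h_q(\phi)-h_r(\phi)=\re\frac{e^{i\phi}\,(r-q)}{(q-p)(r-p)} .
\end{equation}
Hence, for $r\ne q$, the directions with $h_q>h_r$ form an open half-circle
centered at
\begin{equation}\label{eq:center}
\arg(q-p)+\arg(r-p)-\arg(r-q),
\end{equation}
or at $\arg(q-p)$ if $r=\infty$. For $S\subseteq P\setminus\{p\}$ define
\[
J_S(q)=\{\phi\mid h_q(\phi)>h_s(\phi)\text{ for all }s\in S\cup\{\infty\}\}.
\]
These are the directions in which the ray from $p$ meets $B_q$ before any
$B_s$ with $s\in S$. Being an intersection of open half-circles, $J_S(q)$ is
an open arc, possibly empty, of length $|J_S(q)|\le\pi$. It shrinks as $S$
grows. Put $\sigma_S(q)=|J_{S\setminus\{q\}}(q)|$. For $q\in S$, this is the
angle at which $p$ sees the edge contributed by $q$ to the Voronoi cell of $p$
in $S\cup\{p\}$. In particular, $\sigma(pq)=\sigma_{P\setminus\{p\}}(q)$.

\paragraph{Sorted lists and cones.}
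Let $k$ be the least power of two for which $\delta=\pi/k$ is at most
$\alpha/16$; thus $k=\Theta(1/\alpha)$. The $2k$ multiples of $\delta$ are the
\emph{grid directions}. For each of them, $\psi$, we keep a linear order
$<_\psi$ on $P$ along which the projections $\re(e^{-i\psi}p)$ are
nondecreasing, with $<_{\psi+\pi}$ the reverse of $<_\psi$. This takes $k$
lists, and each point records its rank in each list. Two adjacent points of a
list are \emph{swapped} when their order is about to become wrong;
simultaneous swaps are performed one by one. The swaps of a given pair in a
given list occur at distinct roots of a nonzero polynomial of bounded degree,
so there are $O(kn^2)$ swaps altogether.

For a grid direction $\theta$ define the \emph{cone}
\[
C_\theta(p)=\{r\in P\mid r<_{\theta-\pi/2}p\ \text{ and }\
r<_{\theta+\delta+\pi/2}p\}.
\]
Its points satisfy $\arg(r-p)\in[\theta,\theta+\delta]$. Every $r\ne p$ lies
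in some cone of $p$. Indeed, the statement $r<_{\theta-\pi/2}p$ is negated by
adding $\pi$ to $\theta$, so it holds for some $\theta$ and fails for
$\theta+\delta$.

\paragraph{Extreme points in cones.}
Consider three linear orders $<_1,<_2,<_3$ on $P$ such that, at all times, no
point precedes another in all three. Let $K_j(x)$ be the set of points that
precede $x$ in both orders other than $<_j$; they all follow $x$ in $<_j$. The
$<_j$-first point of $K_j(x)$, if there is one, is the \emph{$j$-parent}
$\nu_j(x)$ of $x$.

\begin{lemma}\label{lem:orders}
There is a structure, built in $O(n\log n)$ time and storing each point $O(1)$
times, that reports any parent in $O(\log n)$ time and is updated in
$O(\log n)$ time after a swap in one of the orders.
\end{lemma}

\begin{proof}
If $x$ and $x'$ have the same $j$-parent $y$, then $x'<_jy$, so
$x'\notin K_j(x)$; likewise $x\notin K_j(x')$. Thus the other two orders
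arrange the $j$-children of $y$ in opposite ways. We store these children, so
arranged, in a balanced search tree whose root points to $y$. A parent is
found by climbing to the root. To compute the initial $1$-parents, scan $P$ in
the order $<_2$, inserting the points into a search tree keyed by $<_3$ that
records the $<_1$-minimum of each subtree; similarly for the other parents.

By symmetry, suppose that a swap turns $a<_1b$ into $b<_1a$. The hypothesis
holds before and after the swap, so $<_2$ and $<_3$ disagree on this pair, say
$b<_2a$ and $a<_3b$. Then $K_3(a)$ gains $b$, $K_2(b)$ loses $a$, and no other
set $K_j(x)$ changes. Three updates are needed.

(i) The new $\nu_3(a)$ is found by comparing the old one with $b$.

(ii) The $1$-children $x$ of $a$ with $b\in K_1(x)$ become $1$-children of
$b$. Since $b<_2a<_2x$, they are those with $b<_3x$, and one split detaches
them. An old $1$-child $x'$ of $b$ has $a<_3b<_3x'$ and $a\notin K_1(x')$, so
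$x'<_2a$. It therefore precedes all the new children in $<_2$, and one
concatenation attaches them.

(iii) Suppose that $\nu_2(b)$ was $a$. The new $K_2(b)$ consists of the points
$y\ne a,b$ with $y<_1a$ and $y<_3b$. It contains $K_2(a)$ and the remaining
$1$-children of $a$. If it is nonempty, let $c$ be its $<_2$-first point, and
note that $a<_2c$. If $c<_3a$ then $c=\nu_2(a)$. Otherwise $a\in K_1(c)$, and
in fact $a=\nu_1(c)$, because a point $y\in K_1(c)$ with $y<_1a$ would lie in
$K_2(b)$ and precede $c$ in $<_2$. So the new $\nu_2(b)$ is found by comparing
$\nu_2(a)$ with the $<_2$-first remaining $1$-child of $a$; it is undefined if
neither exists.

This takes $O(1)$ tree operations. Points that remain siblings keep their
arrangement, because at least one of the two orders defining it is unchanged.
\end{proof}

We apply the lemma to the orders $<_\psi$, $<_{\theta-\pi/2}$,
$<_{\theta+\delta+\pi/2}$, for every pair of grid directions $\theta,\psi$
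such that $\psi$ makes acute angles with both $\theta$ and $\theta+\delta$.
The three directions of sorting positively span the plane, so no point
precedes another in all three orders. The resulting \emph{cone structure}
reports the $<_\psi$-first point of $C_\theta(p)$, for any $p$. There are
$O(k^2)$ cone structures, and each list is used by $O(k)$ of them.

\section{An SDG Based on Sorted Lists}\label{sec:main}

\subsection{Sketching a Voronoi cell}

In this subsection the time and the point $p$ are fixed. Call
$S\subseteq P\setminus\{p\}$ an \emph{$L$-sketch} if $|J_S(r)|\le L$ for all
$r\in P\setminus\{p\}$. The empty set is a $\pi$-sketch, and
$P\setminus\{p\}$ is a $0$-sketch. A sketch determines all the angles
$\sigma(pq)$ approximately.

\begin{lemma}\label{lem:sketch}
Let $S$ be an $L$-sketch. If $q\notin S$ then $\sigma(pq)\le L$. If $q\in S$
then $\sigma_S(q)-2L\le\sigma(pq)\le\sigma_S(q)$.
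\end{lemma}

\begin{proof}
Both upper bounds hold because the arcs shrink as $S$ grows. For the lower
bound, put $I=J_{S\setminus\{q\}}(q)$ and take any $r\in P\setminus\{p,q\}$.
As $|I|\le\pi$, the half-circle where $h_r>h_q$ meets $I$ in an initial or
final subarc, if at all. This subarc lies in $J_S(r)$, so its length is at
most $L$. Hence $h_q>h_r$ at every direction of $I$ that is farther than $L$
from both ends of $I$.
\end{proof}

Sketches are built from the following operation, which we call the
\emph{probe} $(\theta,\phi)$.

\begin{lemma}\label{lem:probe}
Given grid directions $\theta$ and $\phi$, at most one query to a cone
structure yields a point $s\in C_\theta(p)\cup\{\infty\}$ with the following
property. If $s\in S\cup\{\infty\}$ and $r\in C_\theta(p)$, then $J_S(r)$ does
not contain $[\phi-\delta,\phi+\delta]$.
\end{lemma}

\begin{proof}
Place $p$ at the origin. For each $r\in C_\theta(p)$ we need a direction
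$\phi'$ within $\delta$ of $\phi$ such that $h_s(\phi')\ge h_r(\phi')$. If
$\cos(\phi-\theta')\le0$ for some $\theta'\in\{\theta,\theta+\delta\}$, return
$s=\infty$; then $\phi'=\phi+\arg r-\theta'$ will do.

Otherwise $\phi$ makes acute angles with $\theta$ and $\theta+\delta$, and so
does its mirror image $\psi=2\theta+\delta-\phi$. Return the $<_\psi$-first
point $s$ of $C_\theta(p)$, or $\infty$ if the cone is empty. Since $\arg r$
and $\arg s$ lie in $[\theta,\theta+\delta]$, the direction
$\phi'=\arg r+\arg s-\psi$ is within $\delta$ of $\phi$. By~\eqref{eq:id},
\[
h_s(\phi')-h_r(\phi')=\frac{\re\bigl(e^{-i\psi}(r-s)\bigr)}{|r|\,|s|}\ge0 .
\qedhere
\]
\end{proof}

Making all $4k^2$ probes gives a $3\delta$-sketch at once, and for fixed
$\alpha$ nothing more is needed. The next lemma saves a factor of nearly $k$.

\begin{lemma}\label{lem:halve}
A $4\delta$-sketch $S$, together with the values $\sigma_S(q)$ for $q\in S$,
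can be computed in $O(k\log n\cdot\log\min\{k,n\})$ time.
\end{lemma}

\begin{proof}
If $k>n$, take $S=P\setminus\{p\}$ and construct the Voronoi cell of $p$.
Otherwise start with $S=\emptyset$ and, for $L=\pi,\pi/2,\dots,8\delta$,
enlarge the current $L$-sketch $S$ to an $(L/2)$-sketch $S'$ as follows.

Let $V$ be the Voronoi cell of $p$ in $S\cup\{p\}$. For the analysis, clip $V$
to a disk centered at $p$ whose interior contains every point where a ray from
$p$ in a grid direction meets a bisector $B_r$. For a grid direction $\phi$,
let $\eta(\phi)$ be the direction of an outer normal of $V$ at the point where
the ray in direction $\phi$ leaves $V$. Explicitly, $\eta(\phi)=\arg(s-p)$ if
$B_s$ is a first bisector met by the ray, among $s\in S$, and
$\eta(\phi)=\phi$ if it meets none. Regard these angles as real numbers, with
$|\eta(\phi)-\phi|<\pi/2$ and $\eta(\phi+2\pi)=\eta(\phi)+2\pi$. The normal of
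a convex set turns monotonically, so $\eta$ is nondecreasing.

For each multiple $\phi$ of $L/4$ in $[0,2\pi)$, make the probes
$(\theta,\phi)$ for which $[\theta,\theta+\delta]$ meets
\[
W_\phi=[\eta(\phi-L),\,\eta(\phi+L)],
\]
and let $S'$ consist of $S$ and the answers other than $\infty$. There are at
most $k$ intervals $W_\phi$, and the sum of their lengths telescopes to
$8\cdot2\pi$. So we make $O(k)$ probes.

Suppose that $|J_{S'}(r)|>L/2$ for some $r$. As $L/2\ge L/4+2\delta$, this arc
contains $[\phi-\delta,\phi+\delta]$ for some multiple $\phi$ of $L/4$. The
open arc $J_S(r)$ also contains $\phi$ and has length at most $L$, so it
contains neither of $\phi\pm L$. Now cut $V$ along $B_r$, keeping the side of
$p$. The rays in directions $\phi\pm L$ leave the new convex set at the same
points as before, and $\eta(\phi\pm L)$ are still outer normals there. The ray
in direction $\phi$ leaves it through $B_r$, whose normal is $\arg(r-p)$. By
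monotonicity, $\arg(r-p)\in W_\phi$. Hence we have made a probe
$(\theta,\phi)$ with $r\in C_\theta(p)$, contradicting Lemma~\ref{lem:probe}.

Each of the $O(\log k)$ rounds takes $O(k\log n)$ time for shooting the rays,
probing, and adding the new halfplanes to the cell. The values $\sigma_S(q)$
are read off the final, unclipped cell.
\end{proof}

\subsection{Maintenance of $\G$}

\begin{lemma}\label{lem:drift}
If neither $p$ nor $q$ takes part in a swap between two moments, then the
values of $\sigma(pq)$ at these moments differ by at most $4\delta$.
\end{lemma}

\begin{proof}
Measure directions relative to $\arg(q-p)$. By~\eqref{eq:center}, the arc
$J=J_{P\setminus\{p,q\}}(q)$ is then the intersection of the half-circles
centered at $0$ and at $\arg(r-p)-\arg(r-q)$, for $r\in P\setminus\{p,q\}$.
Each such $r$ stays in one cone of $p$ and in one cone of $q$, so each center
moves by at most $2\delta$. Thus the arc $J$ at either moment, shortened by
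$2\delta$ at both ends, is contained in the arc $J$ at the other moment.
\end{proof}

To \emph{refresh} a point $p$, we compute a $4\delta$-sketch $S$ for $p$ and
replace the edges of $\G$ at $p$ by
\[
E(p)=\{pq\mid q\in S,\ \sigma_S(q)\ge\alpha+12\delta\}.
\]
The whole algorithm is now as follows. \emph{Initially, refresh every point.
When two points swap in a list, update the cone structures that use this list,
and refresh the two points.}

To verify it, take any pair $p,q$ at any time. Whether $pq\in\G$ was decided
at the most recent refresh of $p$ or $q$. By Lemma~\ref{lem:sketch}, at that
moment $\sigma(pq)\ge\alpha+4\delta$ if the edge was included, and
$\sigma(pq)<\alpha+12\delta$ if it was not. Neither point has been swapped
since. By Lemma~\ref{lem:drift}, we now have $\sigma(pq)\ge\alpha$ in the
first case, and $\sigma(pq)<\alpha+16\delta\le2\alpha$ in the second. So $\G$
is a $(2\alpha,\alpha)$-SDG. In particular, it is planar and its degrees are
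at most $2\pi/\alpha=O(k)$.

The only events are the $O(kn^2)$ swaps. They are found with a priority queue
that holds the next swap time of each adjacent pair in each list. A swap costs
$O(\log(kn))$ time in the queue, $O(k\log n)$ time in the cone structures, and
two refreshes. Each point is stored $O(1)$ times per list and per cone
structure, and $O(k)$ times in $\G$. Together with Lemma~\ref{lem:halve}, this
proves the following.

\begin{theorem}\label{thm:main}
For $n$ points in the plane moving algebraically with bounded degree, and for
any $0<\alpha\le\pi$, there is a KDS that maintains a $(2\alpha,\alpha)$-SDG
with $O(n/\alpha^2)$ storage and $O(n^2/\alpha)$ events. Each event takes
\[
O\bigl(\alpha^{-1}\log n\cdot\log\min\{n,2\pi/\alpha\}\bigr)
\]
time in the worst case. The KDS is local: each point appears in $O(1/\alpha)$
certificates and is stored in $O(1/\alpha^2)$ places.
\end{theorem}

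\noindent\textbf{Remarks:} (1) Every bound here is at least as good as its
counterpart in (B), and there are no tournament events. No general position
assumption was used.

\smallskip\noindent
(2) The factor $2$ is arbitrary. For $0<\varepsilon\le\alpha$, choosing
$\delta\le\varepsilon/16$ gives an $(\alpha+\varepsilon,\alpha)$-SDG, with
$\varepsilon$ in place of $\alpha$ in the bounds.

\section{A Data Structure of Size Independent of $\alpha$}\label{sec:linear}

In (A), neither the storage nor the time per event depends on $\alpha$. To
match this, we run the same algorithm slightly ahead of time, holding only one
cone structure in memory at once. As in (A), the motion is assumed to be
generic; what we need is that no two swaps are simultaneous. The state of any
list just after a given time can be recomputed by sorting.

Divide the sequence of all swaps into $O(k^2n)$ \emph{batches} of
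$m=\lceil n/k\rceil$ consecutive swaps (the last batch may be shorter). A
batch starts when the previous one ends. Its \emph{script} lists its swaps,
their times, and the sets $E(p)$ for the two refreshes at each swap. As
$|E(p)|=O(\min\{k,n\})$, a script has size $O(n)$.

\begin{lemma}\label{lem:script}
Given the starting time of a batch, a script for it can be computed in
$O(k^2n\log n)$ time with $O(n)$ storage.
\end{lemma}

\begin{proof}
Take the $k$ lists one at a time. Sort the list, simulate its next $m$ swaps,
and retain only the $m$ earliest swaps seen so far over all lists. This finds
the swaps of the batch. If $k>n$ then $m=1$, and we finish by constructing two
Voronoi cells. So assume that $k\le n$.

For each of the at most $2m$ refreshes we keep a table with one entry
$w(\phi)$ per grid direction $\phi$, initially $\infty$. The tables take
$O(km)=O(n)$ space. Take the $O(k^2)$ cone structures one at a time. Build the
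structure and its three lists, run them through the batch, and discard them.
At each refresh on the way, make the one probe that this structure answers.
Use the answer $s$ to overwrite every entry $w(\phi)$ of that refresh for
which $h_s(\phi)>h_{w(\phi)}(\phi)$. The time per structure is
$O(n\log n+m(k+\log n))=O(n\log n)$.

Fix a refresh. Let $T$ be the set of all its answers and $S$ the set of its
final table entries, both without $\infty$. Every grid direction in $J_S(r)$
lies in $J_T(r)$, because $w(\phi)$ maximizes $h_s(\phi)$ over
$s\in T\cup\{\infty\}$. If $|J_S(r)|>4\delta$, then $J_S(r)$, and hence the
arc $J_T(r)$, contains three consecutive grid directions. This contradicts
Lemma~\ref{lem:probe}, since $T\cup\{\infty\}$ contains the answers to all
probes. So $S$ is a $4\delta$-sketch of size at most $2k$, and it yields
$E(p)$ in $O(k\log n)$ time.
\end{proof}

The initial graph (obtained from the Voronoi diagram) and the first script are
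computed in preprocessing. While one script is being played, we compute the
next. This computation is cut into $O(k^2n)$ pieces of $O(\log n)$ steps each,
which are scheduled as events at equally spaced times during the current
batch. Only the next of these times is stored.

To play a refresh of $p$, we go over $E(p)$ and the current edges at $p$,
inserting the missing edges and deleting the obsolete ones. Each of these
$O(k)$ edges is handled as a separate event, in $O(\log n)$ time. Between two
such events every pair has either its old or its new status. Both are valid at
that instant, so $\G$ is always an SDG.

We store only $\G$, two scripts, and the workspace of Lemma~\ref{lem:script}.
The number of events is $O(k^2n\cdot k^2n+k\cdot kn^2)=O(k^4n^2)$. This gives
the bounds of (A), with $n$ in place of $\lambda_r(n)$.

\begin{theorem}\label{thm:linear}
For $n$ points in the plane in generic algebraic motion of bounded degree, and
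for any $0<\alpha\le\pi$, a $(2\alpha,\alpha)$-SDG can be maintained with
$O(n)$ storage and $O(n^2/\alpha^4)$ events, each taking $O(\log n)$ time. The
implied constants do not depend on $\alpha$.
\end{theorem}

\noindent\textbf{Remarks:} (1) Most events in Theorem~\ref{thm:linear} are
scheduled pieces of work rather than failures of geometric certificates. Also,
$O(k)$ events may share one instant; the polygonal structure behind (A)
likewise has sequences of simultaneous events that are counted
separately~\cite{Poly}.

\smallskip\noindent
(2) The structure of this section, like that of (A), is not local: an
unannounced change of trajectory requires recomputing the two scripts. In
Theorem~\ref{thm:main} such a change only reschedules $O(1/\alpha)$ swaps. It
would be interesting to find a local structure whose size is independent
of~$\alpha$.

\end{document}
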